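\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\row}{row}

\title[A Short Proof of Consistency]{A Short Proof of Consistency for the BBY Sandpile Torsor Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A triangulating circuit-cocircuit signature of a regular matroid determines a simply transitive action of the sandpile group on the bases. Ding, McDonough, T\'othm\'er\'esz, and Yuen proved that these actions are \emph{consistent} with deletion and contraction.

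We give a short, direct proof of their theorem in full generality. One application of Minty's painting lemma replaces the acting arc by an equivalent chain inside the two bases involved. After the elements of this chain are reversed, the two orientations differ only by cocircuit reversals, and these survive deletion.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{sandpile group} of a connected graph has as many elements as the graph has spanning trees. With some auxiliary data, this equality can be upgraded to a simply transitive action of the group on the trees. For a plane graph, the embedding is enough: the rotor-routing and Bernardi actions are then independent of their root vertex, and they coincide \cite{CCG,BW}. Ganguly and McDonough \cite{GM} showed that this family of actions is essentially characterized by its behavior under deletion and contraction, a property that they named \emph{consistency}.

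Sandpile groups also exist for regular matroids \cite{Merino}. Backman, Baker, and Yuen \cite{BBY} constructed actions on the bases from acyclic circuit-cocircuit signatures. Backman, Santos, and Yuen \cite{BSY} and Ding \cite{Ding} extended the construction to the larger class of \emph{triangulating} signatures. The result is known as the \emph{BBY algorithm}. Its consistency was conjectured for acyclic signatures in \cite[Conjecture~6.11]{GM}, and was proved for all triangulating signatures by Ding, McDonough, T\'othm\'er\'esz, and Yuen \cite{DMTY}.

The proof in \cite{DMTY} is the only earlier one that we know for regular matroids. It begins with a structure theorem for the action of an arc, obtained through an extremal choice of circuit \cite[Theorem~4.6]{DMTY}. It then distinguishes four cases. Two separate arguments by contradiction \cite[Lemmas~5.4 and~5.7]{DMTY} show that a reversed circuit cannot pass through the element to be deleted.

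In this paper, all of these steps are replaced by Proposition~\ref{prop:key}, whose proof takes two paragraphs. The tools come from the earlier work. We use the two fourientations that Ding \cite{Ding} attaches to a pair of bases, and we combine them with the painting lemma, as do both \cite{Ding} and \cite{DMTY}. The new step is to apply the painting lemma at the \emph{acting arc}, whereas the two lemmas of \cite{DMTY} apply it at the deleted element. This constructs the relevant circuit outright, inside the union of the two bases and the arc. The structure theorem and the case analysis are then unnecessary.

\subsection{Statement of the Main Theorem}

Write $\beta_{(M,\sigma,\sigma^*)}$ for the BBY map from bases to orientations, and use a dot for the canonical action of the sandpile group. The definitions are recalled in Section~\ref{sec:background}.

\begin{thmx}[Ding--McDonough--T\'othm\'er\'esz--Yuen \cite{DMTY}]\label{thm:main}
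Let $(\sigma,\sigma^*)$ be a triangulating circuit-cocircuit signature of a regular matroid $M$. Let an arc $\vec f$ and bases $B_1,B_2$ satisfy
\[[\vec f]\cdot\beta_{(M,\sigma,\sigma^*)}(B_1)=\beta_{(M,\sigma,\sigma^*)}(B_2).\]
\begin{enumerate}
\item If $e\neq f$ belongs to neither $B_1$ nor $B_2$, then
\[[\vec f]\cdot\beta_{(M\setminus e,\sigma\setminus e,\sigma^*\setminus e)}(B_1)=\beta_{(M\setminus e,\sigma\setminus e,\sigma^*\setminus e)}(B_2).\]
\item If $e\neq f$ belongs to both $B_1$ and $B_2$, then
\[[\vec f]\cdot\beta_{(M/e,\sigma/e,\sigma^*/e)}(B_1\setminus e)=\beta_{(M/e,\sigma/e,\sigma^*/e)}(B_2\setminus e).\]
\item If $e$ and $f$ lie in different connected components of $M$, then $e\in B_1$ if and only if $e\in B_2$.
\end{enumerate}
\end{thmx}

\subsection{Organization and Conventions}

Section~\ref{sec:background} contains the definitions, and Section~\ref{sec:action} rewrites the canonical action as a congruence. We claim no novelty for these two sections. The proof of Theorem~\ref{thm:main} is in Section~\ref{sec:proof}, and Section~\ref{sec:further} records two by-products.

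Beyond elementary matroid theory, we quote two classical lemmas (Lemmas~\ref{lem:conformal} and~\ref{lem:painting}) and the facts needed to define the BBY action: the canonical action is well defined, and the BBY map is a bijection. No result of \cite{DMTY} is assumed. Statement numbers for that paper refer to its arXiv version.

\section{Background and Notation}\label{sec:background}

Let $E$ be a finite set. A \emph{chain} is a vector $\vec P\in\Z^E$, and its coordinate at $x$ is $\vec P\langle x\rangle$. It is \emph{simple} if all its coordinates lie in $\{-1,0,1\}$. An \emph{arc} $\vec x$ is a simple chain supported on the single element $x$, so each element carries two opposite arcs. For $K\subseteq E$, the chain $\vec P|_K\in\Z^E$ agrees with $\vec P$ on $K$ and vanishes elsewhere. The chain $\vec P\setminus e\in\Z^{E\setminus e}$ is obtained by dropping the coordinate $e$.

\emph{We identify a simple chain with the set of its arcs}, one for each element of its support. An \emph{orientation} is a simple chain with support $E$. A \emph{fourientation} \cite{BH} is an arbitrary set $\cF$ of arcs, and $-\cF$ is the set of their negatives. Thus the relation called compatibility in \cite{DMTY} is written here as inclusion.

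For orientations $\cO$ and $\cO'$, put
\begin{equation}\label{eq:delta}
\delta(\cO,\cO'):=\tfrac12(\cO-\cO')=\cO\cap-\cO'.
\end{equation}
This simple chain consists of the arcs of $\cO$ that must be reversed to obtain $\cO'$.

\subsection{Regular Matroids}

Let $M$ be the regular matroid on $E$ represented by a totally unimodular matrix $A$. A \emph{signed circuit} is a simple chain in $\ker(A)$ whose support is a circuit. A \emph{signed cocircuit} is a simple chain in $\row(A)$ whose support is a cocircuit. Each circuit or cocircuit supports exactly two of these, and they are opposite. Let $\Lambda=\Lambda(M)$ and $\Lambda^*=\Lambda^*(M)$ be the lattices generated by the signed circuits and the signed cocircuits, respectively. These lattices are orthogonal.

\begin{lemma}[Conformal decomposition, see {\cite[Lemma~4.1.1]{BBY}}]\label{lem:conformal}
We have $\Lambda=\ker(A)\cap\Z^E$ and $\Lambda^*=\row(A)\cap\Z^E$. Every simple chain in $\Lambda$ (respectively, $\Lambda^*$) is a sum of signed circuits (respectively, signed cocircuits) with disjoint supports.
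\end{lemma}

\begin{lemma}[Painting lemma \cite{Minty}, see {\cite[Theorem~3.4.4]{OM}}]\label{lem:painting}
Let $\cF$ be a fourientation that contains the arc $\vec x$ but not $-\vec x$. Then either some signed circuit $\vec C$ satisfies $\vec x\in\vec C\subseteq\cF$, or some signed cocircuit contains $-\vec x$ and contains no arc of $\cF$.
\end{lemma}

\subsection{The Sandpile Group and its Canonical Action}

The \emph{sandpile group} is $S(M):=\Z^E/(\Lambda\oplus\Lambda^*)$, and $[\vec P]$ denotes the class of a chain.

If an orientation $\cO$ contains a signed circuit or signed cocircuit $\vec C$, then \emph{reversing} $\vec C$ gives the orientation $\cO-2\vec C$. These moves generate Gioan's circuit-cocircuit equivalence \cite{Gioan}. For an orientation, $[\cO]$ always denotes its circuit-cocircuit equivalence class.

To compute the \emph{canonical action} of an arc $\vec f$ on a class, choose a representative $\cO$ containing $-\vec f$ and reverse that arc:
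\[[\vec f]\cdot[\cO]:=[\cO+2\vec f\,].\]
Such a representative exists by Lemma~\ref{lem:painting}. By \cite[Theorem~4.3.1]{BBY}, this rule defines a simply transitive action of $S(M)$ on the classes.

\subsection{Triangulating Signatures and the BBY Bijection}

A \emph{circuit signature} $\sigma$ selects one of the two signed circuits on each circuit. A \emph{cocircuit signature} $\sigma^*$ does the same for cocircuits. Given both, a basis $B$ determines an orientation $\beta(B)=\beta_{(M,\sigma,\sigma^*)}(B)$. An element $x\notin B$ is oriented as in its fundamental circuit, signed by $\sigma$. An element $x\in B$ is oriented as in its fundamental cocircuit, signed by $\sigma^*$. Put
\begin{align*}
\cF(B,\sigma)&:=\beta(B)\cup\{\text{all arcs on elements of }B\},\\
\cF(B,\sigma^*)&:=\beta(B)\cup\{\text{all arcs on elements of }E\setminus B\}.
\end{align*}

\begin{defn}[\cite{Ding,DMTY}]
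The pair $(\sigma,\sigma^*)$ is \emph{triangulating} if, for all distinct bases $B_1$ and $B_2$,
\begin{align}
&\cF(B_1,\sigma)\cap-\cF(B_2,\sigma)\ \text{ contains no signed circuit, and}\label{eq:T}\\
&\cF(B_1,\sigma^*)\cap-\cF(B_2,\sigma^*)\ \text{ contains no signed cocircuit.}\label{eq:Tstar}
\end{align}
\end{defn}

Both conditions hold automatically when $B_1=B_2$, since the two fourientations are then supported on $B_1$ and on $E\setminus B_1$, respectively. We may therefore use them for every pair of bases.

\begin{thm}[\cite{BSY,Ding}]\label{thm:bijection}
If $(\sigma,\sigma^*)$ is triangulating, then $B\mapsto[\beta(B)]$ is a bijection from the bases to the circuit-cocircuit equivalence classes.
\end{thm}

The orientations $\beta(B)$ are thus representatives of the classes, known as the $(\sigma,\sigma^*)$-compatible orientations, and they inherit the canonical action. In other words, the equation $[\vec f]\cdot\beta(B_1)=\beta(B_2)$ in Theorem~\ref{thm:main} means that $[\vec f]\cdot[\beta(B_1)]=[\beta(B_2)]$.

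\subsection{Deletion, Contraction, and Duality}\label{sec:minors}

Suppose that $e$ is not a coloop. Then $M\setminus e$ is represented by $A$ with column $e$ removed. The set $\sigma\setminus e$ consists of those chains $\vec C\setminus e$, with $\vec C\in\sigma$, that are signed circuits of $M\setminus e$. The set $\sigma^*\setminus e$ is defined in the same way using cocircuits. When $e$ is not a loop, the same definitions with $M/e$ in place of $M\setminus e$ give $\sigma/e$ and $\sigma^*/e$.

Passing from $(M,\sigma,\sigma^*)$ to the dual triple $(M^*,\sigma^*,\sigma)$ exchanges signed circuits with signed cocircuits, bases with their complements, and deletion with contraction. It preserves the sandpile group, the canonical action, and the triangulating property. It also exchanges fundamental circuits with fundamental cocircuits, so
\begin{equation}\label{eq:dual}
\beta_{(M^*,\sigma^*,\sigma)}(E\setminus B)=\beta_{(M,\sigma,\sigma^*)}(B).
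\end{equation}
Hence it is enough to study deletion. The following routine facts also appear in \cite[Section~2]{DMTY}.

\begin{lemma}\label{lem:minor}
Let $(\sigma,\sigma^*)$ be triangulating, and suppose that $e$ is not a coloop. Then $(\sigma\setminus e,\sigma^*\setminus e)$ is a triangulating signature of $M\setminus e$, and every basis $B$ avoiding $e$ satisfies
\[\beta_{(M\setminus e,\sigma\setminus e,\sigma^*\setminus e)}(B)=\beta_{(M,\sigma,\sigma^*)}(B)\setminus e.\]
\end{lemma}

\begin{proof}
Each signed circuit of $M\setminus e$ lifts to a unique signed circuit of $M$, namely its extension by zero. Each signed cocircuit of $M\setminus e$ lifts to a signed cocircuit of $M$ \cite[Section~3.3]{OM}. This lift is also unique, because removing column $e$ preserves the rank of $A$ and so is injective on $\row(A)$. Therefore $\sigma\setminus e$ and $\sigma^*\setminus e$ are signatures, and they select a chain exactly when $\sigma$ or $\sigma^*$ selects its lift. Fundamental circuits and cocircuits for $B$ lift to fundamental circuits and cocircuits for $B$, which proves the formula.

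Finally, a signed circuit or cocircuit violating \eqref{eq:T} or \eqref{eq:Tstar} in $M\setminus e$ would lift to a violation in $M$. Indeed, a lifted circuit avoids $e$, and the fourientation in \eqref{eq:Tstar} contains both arcs on $e$ when $e\notin B_1\cup B_2$.
\end{proof}

\section{Characterizing the Canonical Action by a Congruence}\label{sec:action}

The two lemmas of this section belong to the basic theory of the canonical action \cite{BBY}. For graphs, the first can be found in \cite[Section~2]{Toth}, where it is credited to \cite{BW,BBY}. We include the short proofs.

\begin{lemma}\label{lem:split}
Every simple chain in $\Lambda\oplus\Lambda^*$ is a sum of signed circuits and signed cocircuits with pairwise disjoint supports.
\end{lemma}

\begin{proof}
Write the chain as $\vec U+\vec V$ with $\vec U\in\Lambda$ and $\vec V\in\Lambda^*$. Two nonzero integers of the same sign have a sum of absolute value at least $2$, so $\vec U\langle x\rangle\vec V\langle x\rangle\le0$ for every $x$. By orthogonality these products add up to zero, so each of them vanishes. Thus $\vec U$ and $\vec V$ are simple and have disjoint supports. Apply Lemma~\ref{lem:conformal} to each.
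\end{proof}

\begin{lemma}\label{lem:congruence}
Let $\cO,\cO'$ be orientations and let $\vec f$ be an arc.
\begin{enumerate}
\item $[\cO]=[\cO']$ if and only if $\delta(\cO,\cO')\in\Lambda\oplus\Lambda^*$.
\item $[\vec f]\cdot[\cO]=[\cO']$ if and only if $\delta(\cO,\cO')+\vec f\in\Lambda\oplus\Lambda^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a sequence of reversals takes $\cO$ to $\cO'$, then $\delta(\cO,\cO')$ is the sum of the reversed signed circuits and cocircuits. Conversely, if $\delta(\cO,\cO')\in\Lambda\oplus\Lambda^*$, then Lemma~\ref{lem:split} splits it into disjoint signed circuits and cocircuits contained in $\cO$. Reversing them in turn gives $\cO'$. This proves (1).

By (1), neither side of (2) changes when $\cO$ is replaced by an equivalent orientation. So we may assume that $-\vec f\in\cO$. Then (2) is (1) applied to $\cO+2\vec f$ and $\cO'$.
\end{proof}

\section{A Direct Proof of Consistency}\label{sec:proof}

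Assume the hypotheses of Theorem~\ref{thm:main}, and write $\cO_i:=\beta(B_i)$ for $i=1,2$. By Lemma~\ref{lem:congruence}(2),
\begin{equation}\label{eq:UV}
\delta(\cO_1,\cO_2)+\vec f=\vec U+\vec V\qquad\text{for some }\vec U\in\Lambda\text{ and }\vec V\in\Lambda^*.
\end{equation}
We want this relation to survive the deletion of $e$. The term $\vec V$ will cause no difficulty, so the task is to show that $\vec U$ vanishes at $e$.

\subsection{Rerouting the Arc}

\begin{prop}\label{prop:key}
The support of $\vec U$ is contained in $B_1\cup B_2\cup\{f\}$.
\end{prop}

\begin{proof}
Consider the fourientation
\[\cX:=(-\cO_1|_{B_1})\cup(\cO_2|_{B_2}).\]
Its complement in the set of all arcs is $\cF(B_1,\sigma^*)\cap-\cF(B_2,\sigma^*)$. So by \eqref{eq:Tstar}, every signed cocircuit contains an arc of $\cX$. We claim that there is a simple chain $\vec P\subseteq\cX$ with $\vec f-\vec P\in\Lambda$. If $\vec f\in\cX$, take $\vec P=\vec f$. Otherwise, Lemma~\ref{lem:painting} gives a signed circuit $\vec C$ with $-\vec f\in\vec C\subseteq\cX\cup\{-\vec f\,\}$, and we take $\vec P=\vec C+\vec f$.

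Partition the arcs of $\vec P$ into $\vec P_1\subseteq-\cO_1|_{B_1}$ and $\vec P_2\subseteq\cO_2|_{B_2}$, and form the orientations
\[\cO_1':=\cO_1+2\vec P_1\qquad\text{and}\qquad\cO_2':=\cO_2-2\vec P_2.\]
Since $\cO_i'$ differs from $\cO_i$ only on $B_i$, we have $\cO_i'\subseteq\cF(B_i,\sigma)$. By \eqref{eq:delta} and \eqref{eq:T}, the simple chain $\delta(\cO_1',\cO_2')$ therefore contains no signed circuit. On the other hand,
\[\delta(\cO_1',\cO_2')=\delta(\cO_1,\cO_2)+\vec P=\bigl(\vec U-(\vec f-\vec P)\bigr)+\vec V\in\Lambda\oplus\Lambda^*.\]
By Lemma~\ref{lem:split}, this chain is a sum of signed cocircuits alone, so its component in $\Lambda$ is zero. Hence $\vec U=\vec f-\vec P$, and $\vec P$ is supported in $B_1\cup B_2$.
\end{proof}

\begin{remark}
Suppose that $M$ comes from a connected graph and that $\sigma^*$ directs every minimal cut away from a root. Then $\cX$ consists of the tree $B_1$ directed toward the root and the tree $B_2$ directed away from it. This digraph is strongly connected, and $\vec P$ is a directed path in it from the tail of $\vec f$ to the head of $\vec f$.
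\end{remark}

\begin{ex}
Take three parallel edges with arcs $\vec f_1,\vec f_2,\vec f_3$ pointing the same way. The signatures $\sigma=\{\vec f_j-\vec f_i:i<j\}$ and $\sigma^*=\{\vec f_1+\vec f_2+\vec f_3\}$ are triangulating. For $B_1=\{f_1\}$ and $B_2=\{f_3\}$, we get $\cO_1=(1,1,1)$ and $\cO_2=(-1,-1,1)$. With $\vec f=\vec f_1$, relation \eqref{eq:UV} reads
\[(1,1,0)+(1,0,0)=(1,0,-1)+(1,1,1).\]
Here $\cX=\{-\vec f_1,\vec f_3\}$ and $\vec P=\vec f_3$. The orientations $\cO_1'=(1,1,1)$ and $\cO_2'=(-1,-1,-1)$ differ by a cocircuit reversal, and $\vec U=\vec f_1-\vec f_3$ avoids $f_2$.
\end{ex}

\subsection{Proving the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:key}, we have $\vec U\langle e\rangle=0$. Thus $\vec U\setminus e$ lies in the kernel of the matrix obtained from $A$ by removing column $e$. The chain $\vec V\setminus e$ lies in the row space of that matrix. Dropping coordinate $e$ from \eqref{eq:UV} and using Lemma~\ref{lem:conformal}, we get
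\[\delta(\cO_1\setminus e,\cO_2\setminus e)+\vec f\in\Lambda(M\setminus e)\oplus\Lambda^*(M\setminus e).\]
By Lemma~\ref{lem:congruence}(2), this says that $[\vec f]\cdot[\cO_1\setminus e]=[\cO_2\setminus e]$ in $M\setminus e$. By Lemma~\ref{lem:minor}, that is the required equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By \eqref{eq:dual}, the hypotheses of part (1) hold for $(M^*,\sigma^*,\sigma)$, the bases $E\setminus B_1$ and $E\setminus B_2$, and the element $e$. Apply part (1), and then use \eqref{eq:dual} again to pass from $M^*\setminus e$ to its dual $M/e$. The complement of $E\setminus B_i$ in $E\setminus e$ is $B_i\setminus e$, so we obtain the required equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $K$ be the component containing $e$, so that $f\notin K$. Since $M$ is the direct sum of its components, $B_3:=(B_1\setminus K)\cup(B_2\cap K)$ is a basis, and each circuit or cocircuit is contained in $K$ or disjoint from it. It follows that $\beta(B_3)$ agrees with $\cO_2$ on $K$ and with $\cO_1$ elsewhere. It also follows that $\vec U|_K\in\Lambda$ and $\vec V|_K\in\Lambda^*$. Now \eqref{eq:UV} gives
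\[\delta(\cO_1,\beta(B_3))=\delta(\cO_1,\cO_2)|_K=\vec U|_K+\vec V|_K\in\Lambda\oplus\Lambda^*.\]
By Lemma~\ref{lem:congruence}(1) and Theorem~\ref{thm:bijection}, we have $B_3=B_1$. That is, $B_1\cap K=B_2\cap K$.
\end{proof}

\section{Further Remarks}\label{sec:further}

\begin{remark}
The proof of Proposition~\ref{prop:key} shows that $\vec U$ is either zero or a single signed circuit containing $\vec f$. Dually, $\vec V$ is either zero or a single signed cocircuit containing $\vec f$. This is the lattice form of the assertion in \cite[Theorem~4.6]{DMTY} that the action of an arc requires at most one circuit reversal and one cocircuit reversal. That assertion is the starting point of the proof in \cite{DMTY}, and here it comes out as a consequence.
\end{remark}

\begin{remark}
Apart from giving meaning to the statement, Theorem~\ref{thm:bijection} was used only through its injectivity, in part (3). This too follows from the argument for Proposition~\ref{prop:key}, in the spirit of Ding's proof of bijectivity \cite{Ding}. Let $B_1,B_2$ be any bases with $[\beta(B_1)]=[\beta(B_2)]$, and define $\cO_i$ and $\cX$ as above. The second paragraph of that proof shows that $\delta(\cO_1,\cO_2)+\vec P\in\Lambda^*$ for every simple chain $\vec P\subseteq\cX$ lying in $\Lambda$. Comparing with the case $\vec P=0$, we see that $\cX$ contains no signed circuit. But an element of $B_1\setminus B_2$ would carry exactly one arc of $\cX$, and then \eqref{eq:Tstar} and Lemma~\ref{lem:painting} would produce such a circuit. Hence $B_1=B_2$.
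\end{remark}

The authors of \cite{DMTY} also conjecture that, up to reversing one or both signatures, the BBY algorithm is the only consistent sandpile torsor algorithm in this setting. Our argument does not address that question.

\end{document}
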